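\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcw}{\mathcal{W}}
\newcommand{\lb}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{prod}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[Commutators between function spaces]{Bloom's Inequality and Commutators Between Banach Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25, 42B35, 46E30, 47B47}
\keywords{Commutators, Bloom BMO, Extrapolation, Banach Function Spaces, Weights}

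\begin{abstract}
Let $X$ and $Y$ be Banach function spaces on $\R^n$ such that the maximal operator is bounded on $X$, $Y$ and their associate spaces. We characterize the symbols for which a commutator, of any order, with a non-degenerate Calder\'on--Zygmund operator maps $X$ into $Y$. The condition involves the two spaces only through the pointwise product $X\cdot Y'$. This follows from an extrapolation theorem valid for general operators and every basis of sets: each half of Bloom's two-weight theorem in $L^2$ implies the corresponding half for all such pairs $X,Y$. In particular, the known off-diagonal characterizations are consequences of the diagonal one. We also treat bi-parameter commutators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

Coifman, Rochberg and Weiss \cite{CRW} proved that the commutators of a function $b$ with the Riesz transforms are bounded on $L^p$ exactly when $b\in BMO$. When the domain and the target differ, the answer changes. For $L^p\to L^q$ with $p<q$ it is a H\"older condition, by Janson \cite{J}. For $q<p$ it is membership of $L^r$ modulo constants, by Hyt\"onen \cite{H}.

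Bloom \cite{B} on the line, and Holmes, Lacey and Wick \cite{HLW} in $\R^n$, found the answer for two Muckenhoupt weights. At $p=2$ it reads
\begin{equation}\label{e:bloom}
\sum_{j=1}^n\|[b,R_j]:L^2(\mu)\to L^2(\lb)\|\approx\|b\|_{BMO(\nu)}:=\sup_Q\frac{\osc_Q b}{\av{\nu}_Q},
\end{equation}
where $\mu,\lb\in A_2$, $\nu=(\mu/\lb)^{1/2}$, $\av{\cdot}_Q$ is the average over the cube $Q$, and $\osc_Qb=\av{|b-\av b_Q|}_Q$. Weighted off-diagonal versions followed in \cite{HOS,HLS,LLO}, each with its own space of symbols and its own proof.

This paper determines the space of symbols for a general domain and target, and shows that \eqref{e:bloom} already contains the answer.

A \emph{basis} $\mcb$ is a collection of nonempty bounded open subsets of $\R^n$ such that every bounded set lies in a member of $\mcb$. Maximal operators, $A_2$ weights and $BMO$ norms are formed with the members $Q$ of $\mcb$. A Banach function space $X$ is \emph{admissible} if the maximal operator is bounded on $X$ and on its associate space $X'$. For cubes, this says that the Riesz transforms are bounded on $X$ \cite{Ru}, and for $X=L^p(\mu)$ it says that $\mu\in A_p$. Reflexive Orlicz spaces, Lorentz and Morrey spaces with $1<p<\infty$, mixed-norm spaces and the usual variable exponent spaces are further examples.

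Given admissible $X$ and $Y$, let $Z=X\cdot Y'$ be the product space, with
$$
\|h\|_Z:=\inf\{\|f\|_X\|g\|_{Y'}:\ |h|\le|fg|\}.
$$
For an integer $k\ge1$, define
\begin{equation}\label{e:def}
\|b\|_{BMO_k[Z]}^k:=\sup\Big\{\sum_Q t_Q|Q|(\osc_Qb)^k:\ \Big\|\sum_Qt_Q\one_Q\Big\|_Z\le1\Big\},
\end{equation}
the supremum being over finitely supported families $t_Q\ge0$, $Q\in\mcb$. If $X=L^p(\mu)$ and $Y=L^p(\lb)$, then $Z=L^1(\nu)$ with $\nu=(\mu/\lb)^{1/p}$, and $BMO_1[Z]$ is Bloom's space. Write $T_b^1=[b,T]$ and $T_b^k=[b,T_b^{k-1}]$.

\begin{thm}\label{t:CZ}
Let $X$ and $Y$ be admissible for the basis of cubes. Let $T$ be a non-degenerate Calder\'on--Zygmund operator, for instance one Riesz transform. For $k\ge1$ and real $b\in L^k_\loc$,
$$
\|T_b^k:X\to Y\|\approx\|b\|^k_{BMO_k[X\cdot Y']}.
$$
The upper bound holds without non-degeneracy. The constants depend only on $n$, $k$, $T$ and the norms of the maximal operator on $X,X',Y,Y'$.
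\end{thm}

No relation between $X$ and $Y$ is assumed, and neither space has to be reflexive or rearrangement invariant. Theorem \ref{t:CZ} is a special case of the next result, which is the main theorem of the paper. Let $m$ bound the norms of the maximal operator on $X,X',Y,Y'$, and put
$$
\mcw:=\{(\mu,\lb):\ [\mu]_{A_2}\le2^{10}m^2,\ [\lb]_{A_2}\le2^{10}m^2\},\qquad\nu:=(\mu/\lb)^{1/2}.
$$
The word \emph{regular} below refers to a weak continuity property, defined in Section \ref{ss:maps}.

\begin{thm}\label{t:main}
Let $X$ and $Y$ be admissible for a basis $\mcb$. Let $Z=X\cdot Y'$, $k\ge1$, $b\in L^1_\loc$ and $0<A<\infty$.
\begin{enumerate}
\item[(i)] Let $\varphi\in X$ and let $\psi$ be measurable. If
$$
\|\psi\|_{L^2(\lb)}\le A\|b\|^k_{BMO(\nu^{1/k})}\|\varphi\|_{L^2(\mu)}
$$
for all $(\mu,\lb)\in\mcw$ for which both norms on the right are finite, then
$$
\|\psi\|_Y\le2^{12}m^2A\,\|b\|^k_{BMO_k[Z]}\|\varphi\|_X
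$$
whenever $\|b\|_{BMO_k[Z]}<\infty$.
\item[(ii)] Let $S_1,\dots,S_r$ be regular linear operators. If
$$
\|b\|^k_{BMO(\nu^{1/k})}\le A\sum_{i=1}^r\|S_i:L^2(\mu)\to L^2(\lb)\|
$$
for all $(\mu,\lb)\in\mcw$, then, with an absolute constant $C$,
$$
\|b\|^k_{BMO_k[Z]}\le CrA\sum_{i=1}^r\|S_i:X\to Y\|.
$$
\end{enumerate}
\end{thm}

Part (i) needs no linearity, kernel estimate or sparse bound. Laukkarinen and Lorist \cite{LL} recently showed that, for cubes and locally bounded symbols, one-weight bounds for a linear operator imply Bloom bounds for its commutator. Part (i) converts any such bound into an estimate from $X$ to $Y$. By Theorem \ref{t:CZ}, the class of symbols so obtained cannot be enlarged in general.

Because the basis is arbitrary, the theorem also applies in two parameters. The norm in part (ii) below is defined in Section \ref{ss:prod}.

\begin{thm}\label{t:bi}
Let $X$ and $Y$ be admissible for the basis of rectangles in $\R^{n_1}\times\R^{n_2}$, and let $Z=X\cdot Y'$.
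\begin{enumerate}
\item[(i)] For every Journ\'e operator $T$ and real $b\in L^2_\loc$, we have $\|[b,T]:X\to Y\|\lesssim\|b\|_{BMO_1[Z]}$. If $n_1=n_2$, then
$$
\sum_{i,j}\|[b,R_i^1R_j^2]:X\to Y\|\approx\|b\|_{BMO_1[Z]},
$$
where $R^1_i$ and $R^2_j$ are the Riesz transforms in the two variables.
\item[(ii)] For Calder\'on--Zygmund operators $T_1,T_2$ acting in the first and the second variable, and bounded $b$,
$$
\|[T_1,[b,T_2]]:X\to Y\|\lesssim\|b\|_{BMO_\pr[Z]}.
$$
\end{enumerate}
\end{thm}

The estimate in (ii) cannot be reversed for the Hilbert transforms, even when $X=Y=L^2$; see \cite{N}.

Hyt\"onen \cite[Section 1.3]{H} asked for a broader context for the contrast between the uniform local conditions that occur for $p\le q$ and the global ones that occur for $p>q$. These are the cases in which $Z$ is concave and convex, respectively.

\begin{cor}\label{c:explicit}
Let $\mathcal N$ be the commutator norm in Theorem \ref{t:CZ}, or the sum of norms in Theorem \ref{t:bi}(i) with $k=1$. Up to constants, $\mathcal N$ depends on $X$ and $Y$ only through $Z=X\cdot Y'$. Moreover:
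\begin{enumerate}
\item[(a)] If $\|f\|_X=\|fv\|_Y$ for a weight $v$, then
$\mathcal N\approx\sup_Q(\osc_Qb)^k/\av v_Q$.
\item[(b)] If $\sum_i\|h_i\|_Z\lesssim\|\sum_ih_i\|_Z$ for all $h_i\ge0$, then
$$
\mathcal N\approx\sup_Q\frac{|Q|(\osc_Qb)^k}{\|\one_Q\|_X\|\one_Q\|_{Y'}}.
$$
\item[(c)] If $Z$ is an order continuous Banach function space, then
$$
\mathcal N\approx\inf\big\{\|u\|_{X\to Y}:\ u\ge0,\ (\osc_Qb)^k\le\av u_Q\text{ for all }Q\big\},
$$
where $\|u\|_{X\to Y}$ is the norm of multiplication by $u$.
\end{enumerate}
\end{cor}

Commutators from one function space to itself are studied in \cite{KL,TYYZ}. For two spaces, Chaffee and Cruz-Uribe \cite{CC} and Guo, Lian and Wu \cite{GLW} obtained necessary conditions involving one cube at a time, as in (b). Such conditions are not sufficient in general, as the case $q<p$ of \cite{H} shows. Extrapolation of Bloom inequalities goes back to \cite{GHST}; see \cite{CO} for function spaces. In those results the Bloom weight is fixed, and so is the space of symbols. Here the weight $\nu$ is allowed to depend on the functions being tested, and this is what lets the space of symbols change. Bi-parameter commutators between mixed-norm spaces were studied in \cite{O,AHLMO}, where some arrangements of the exponents were left open. For the operators in Theorem \ref{t:bi}(i), we obtain a characterization in every arrangement.

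Our main tool is a theorem of Kalton, Lorist and Weis \cite[Theorem 2.3.1]{KLW}, which continues the work of Maurey and of Rubio de Francia \cite{RdF}. It represents an $\ell^2$-bounded family of operators on a function space on weighted $L^2$ spaces. Combining it with maximal function bounds to produce $A_2$ weights is also an idea from \cite{KLW}. The new step is to apply it on $X\oplus Y$, either to a commutator or to a family of rank one maps that records the oscillations of $b$, and to identify the $\ell^2$-bound of that family with \eqref{e:def}. The statement in \cite{KLW} assumes order continuity, which would exclude weak $L^p$ and Morrey spaces, so we prove the version we need. The $L^2$ commutator theorems are quoted and not reproved. We do not address compactness, or spaces that are not admissible.

Section \ref{s:back} fixes notation and states the quoted results. Section \ref{s:weights} constructs the two weights. Section \ref{s:equiv} gives equivalent forms of the norm \eqref{e:def}. Section \ref{s:proofs} proves the results above and works out some examples.

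\section{Notation and Background}\label{s:back}

We write $A\lesssim B$ for an inequality whose constant does not depend on $b$ or on the functions being tested, and $A\approx B$ when both directions hold. The space of bounded functions with bounded support is $L^\infty_c$. All operator norms are computed on $L^\infty_c$. Unless stated otherwise, sums over an index $i$ or $j$ are finite.

\subsection{Banach Function Spaces}
A Banach function space $X$ is a Banach space of measurable functions with the following properties. If $|f|\le|g|$ and $g\in X$, then $f\in X$ and $\|f\|_X\le\|g\|_X$. Some member of $X$ is positive almost everywhere. If $0\le f_l\uparrow f$ and $\sup_l\|f_l\|_X<\infty$, then $f\in X$ and $\|f_l\|_X\uparrow\|f\|_X$.

The associate space has the norm $\|g\|_{X'}=\sup\{\int|fg|:\|f\|_X\le1\}$. By the Lorentz--Luxemburg theorem, $X''=X$ isometrically. We also use Lozanovski\u\i's theorem \cite{Loz} that $X\cdot X'=L^1$ isometrically.

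\subsection{$A_2$ Weights and Averages}
For a basis $\mcb$, set
$$
Mf:=\sup_{Q\in\mcb}\av{|f|}_Q\one_Q,\qquad[w]_{A_2}:=\sup_{Q\in\mcb}\av w_Q\av{w^{-1}}_Q.
$$
Let $X$ be admissible, with $M$ of norm at most $m$ on $X$ and $X'$. For $0\ne f\in X$, Rubio de Francia's majorant
$$
\mcr f:=\sum_{l=0}^\infty(2m)^{-l}M^l|f|
$$
satisfies $|f|\le\mcr f$, $\|\mcr f\|_X\le2\|f\|_X$ and $M(\mcr f)\le2m\,\mcr f$. It is locally integrable, and it is bounded away from zero on every bounded set. In particular $L^\infty_c\subset X$. The same holds in $X'$.

\begin{lm}\label{l:avg}
For $Q_j\in\mcb$ and $f_j\in X$,
$$
\Big\|\Big(\sum_j\av{|f_j|}_{Q_j}^2\one_{Q_j}\Big)^{1/2}\Big\|_X\le8m\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_X,
$$
and likewise in $X'$. For rectangles, the averages may be replaced by $Mf_j$, with a constant depending on $m$ and the dimensions.
\end{lm}

\begin{proof}
Let $\Phi=(\sum|f_j|^2)^{1/2}\neq0$ and $\|g\|_{X'}=1$. Put $F=\mcr\Phi$, $G=\mcr g$ and $w=G/F$. On each $Q$ we have $\av F_Q\le2mF$ and $\av G_Q\le2mG$, so $[w]_{A_2}\le4m^2$. By the Cauchy--Schwarz inequality,
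$$
\av{|f_j|}_{Q_j}^2\int_{Q_j}w\le4m^2\int|f_j|^2w.
$$
Both $\int\Phi^2w$ and $\int|g|^2w^{-1}$ are at most $\int FG\le4\|\Phi\|_X$. Hence
$$
\int\Big(\sum_j\av{|f_j|}_{Q_j}^2\one_{Q_j}\Big)^{1/2}|g|\le2m\|\Phi\|_{L^2(w)}\|g\|_{L^2(w^{-1})}\le8m\|\Phi\|_X.
$$
Take the supremum over $g$. For the last assertion, use instead the bound for the strong maximal operator on $L^2(w)$.
\end{proof}

For $\mu,\lb\in A_2$ and $\nu=(\mu/\lb)^{1/2}$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{e:jensen}
\frac1{\av\lb_Q^{1/2}\av{\mu^{-1}}_Q^{1/2}}\le\frac1{\av{\nu^{-1}}_Q}\le\exp\av{\log\nu}_Q\le\av{\nu^{1/k}}_Q^k\le\av\nu_Q.
\end{equation}
We also have
\begin{equation}\label{e:holder}
\int|fg|\,\nu\le\|f\|_{L^2(\mu)}\|g\|_{L^2(\lb^{-1})}.
\end{equation}

\subsection{Regular Maps and $\ell^2$-Bounds}\label{ss:maps}
A map $S$ from $L^\infty_c$ to measurable functions is \emph{regular} if it has two properties. First, $|S(t\varphi)|=t|S\varphi|$ for $t>0$. Second, $|S\varphi_l|\to|S\varphi|$ locally in measure whenever $\varphi_l\to\varphi$ almost everywhere and $\sup_l|\varphi_l|\in L_c^\infty$. Linearity is not required.

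A family $\Gamma$ of such maps has \emph{$\ell^2$-bound $N$ from $X$ to $Y$} if
$$
\Big\|\Big(\sum_j|S_j\varphi_j|^2\Big)^{1/2}\Big\|_Y\le N\Big\|\Big(\sum_j|\varphi_j|^2\Big)^{1/2}\Big\|_X
$$
for all $\varphi_j\in L_c^\infty$ and $S_j\in\Gamma$, with repetitions allowed. By the triangle inequality, $\ell^2$-bounds add under finite unions.

Krivine's theorem \cite[Theorem 1.f.14]{LT} says that a single linear operator $S$ has $\ell^2$-bound $\kappa\|S:X\to Y\|$, where $\kappa$ is an absolute constant. Here the theorem is applied to the closure of $L^\infty_c$ in $X$, which is a Banach lattice.

\subsection{Product $BMO$}\label{ss:prod}
A rectangle in $\R^{n_1}\times\R^{n_2}$ is a product of two cubes. Let $\mcd$ be a product of two dyadic grids. For $R\in\mcd$, let $\beta_R$ be the Euclidean norm of the vector of cancellative tensor Haar coefficients of $b$ on $R$. The weighted product $BMO$ norm is
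$$
\|b\|^2_{BMO_\pr(\nu)}:=\sup_{\mcd}\sup_U\frac1{\int_U\nu}\sum_{R\in\mcd,\,R\subset U}\frac{\beta_R^2}{\av\nu_R},
$$
where $U$ runs over unions of rectangles of $\mcd$ with $0<|U|<\infty$.

For a finitely supported family $a=(a_R)_{R\in\mcd}$, put $s(a)=(\sum_R|a_R|^2\one_R/|R|)^{1/2}$. Define
$$
\|b\|_{BMO_\pr[Z]}:=\sup\Big\{\sum_j\sum_{R\in\mcd_j}\beta_R|a^j_R|:\ \Big\|\sum_js(a^j)\Big\|_Z\le1\Big\},
$$
the supremum being over finitely many grids $\mcd_j$ and families $a^j$. For $Z=L^1(\nu)$ with $\nu\in A_2$, the two norms are comparable, by the weighted $H^1$--$BMO$ duality of \cite{HPW}.

\subsection{Bloom's Theorem in $L^2$}
A Calder\'on--Zygmund operator is an $L^2$-bounded operator whose kernel $K$ satisfies the standard size and H\"older estimates. Following \cite{H}, it is \emph{non-degenerate} if there is $c_0>0$ such that, for every $y$ and $r>0$, some $x$ with $|x-y|\ge r$ satisfies $|K(x,y)|\ge c_0r^{-n}$. Journ\'e operators are the bi-parameter Calder\'on--Zygmund operators, as defined in \cite{HPW}.

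In the following known results, $\mu,\lb\in A_2$ and $\nu=(\mu/\lb)^{1/2}$. The constants depend on the weights only through an upper bound for $[\mu]_{A_2}$ and $[\lb]_{A_2}$.

\begin{thm}[\cite{HLW,LOR,H}]\label{t:known1}
Let $\mcb$ be the basis of cubes, $T$ a Calder\'on--Zygmund operator, and $b\in L^k_\loc$ real. Then
$$
\|T_b^k:L^2(\mu)\to L^2(\lb)\|\lesssim\|b\|^k_{BMO(\nu^{1/k})}.
$$
If $T$ is non-degenerate, the reverse inequality also holds.
\end{thm}

\begin{thm}[\cite{HPW,LMV}]\label{t:known2}
Let $\mcb$ be the basis of rectangles, and let the operators and $b$ be as in Theorem \ref{t:bi}. Then
\begin{align*}
\|[b,T]:L^2(\mu)\to L^2(\lb)\|&\lesssim\|b\|_{BMO(\nu)},\\
\|[T_1,[b,T_2]]:L^2(\mu)\to L^2(\lb)\|&\lesssim\|b\|_{BMO_\pr(\nu)}.
\end{align*}
If $n_1=n_2$, then also $\|b\|_{BMO(\nu)}\lesssim\sum_{i,j}\|[b,R^1_iR^2_j]:L^2(\mu)\to L^2(\lb)\|$.
\end{thm}

\section{Two-Weight Inequalities for $\ell^2$-Bounded Families}\label{s:weights}

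\subsection{One Weight}
The following is our version of \cite[Theorem 2.3.1]{KLW}. As there, the weight comes from the Hahn--Banach theorem. Let $\Omega$ be the disjoint union of two copies of $\R^n$.

\begin{lm}\label{l:KLW}
Let $E$ be a Banach function space on $\Omega$, and let $\Gamma$ be a family of regular maps with $\ell^2$-bound $1$ from $E$ to $E$. Let $F$ and $G$ be positive functions with $\|F\|_E\le1$ and $\|G\|_{E'}\le1$, and assume that $F$ is bounded away from zero on bounded sets. Then there is a function $w$, with $0<w<\infty$ almost everywhere, such that
$$
\int F^2w\le4,\qquad\int G^2w^{-1}\le1,\qquad\int|S\varphi|^2w\le4\int|\varphi|^2w
$$
for all $S\in\Gamma$ and $\varphi\in L_c^\infty$.
\end{lm}

\begin{proof}
Let $V$ be the space of real functions $u$ with $u/F^2\in L^\infty$. It contains $|\varphi|^2$ for every $\varphi\in L^\infty_c$. For $u\in V$, let
$$
p(u):=\sup\sum_i\Big(\int|h_i|G\Big)^2,
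$$
where the supremum is over all finite systems of measurable $h_i$, functions $\varphi_j\in L^\infty_c$ and maps $S_j\in\Gamma$ such that
\begin{equation}\label{e:system}
\sum_i|h_i|^2+4\sum_j|\varphi_j|^2\le u+\sum_j|S_j\varphi_j|^2\quad\text{a.e.}
\end{equation}
If there is no such system, we set $p(u)=-\infty$. The empty system shows that $p(u)\ge0$ for $u\ge0$. Systems can be joined and rescaled, so $p$ is superadditive and positively homogeneous.

We claim that
\begin{equation}\label{e:pbound}
p(u)\le4t\qquad\text{whenever }u\le tF^2,\ t\ge0.
\end{equation}
Given a system as in \eqref{e:system}, let $H$, $\Phi$ and $\Psi$ be the pointwise $\ell^2$ norms of $(h_i)$, $(\varphi_j)$ and $(S_j\varphi_j)$. Both $2\Phi$ and $H$ are at most $\sqrt t\,F+\Psi$, and $\|\Psi\|_E\le\|\Phi\|_E<\infty$. The bound on $2\Phi$ gives $\|\Phi\|_E\le\sqrt t$. The bound on $H$ then gives $\|H\|_E\le2\sqrt t$. By Minkowski's inequality,
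$$
\sum_i\Big(\int|h_i|G\Big)^2\le\Big(\int HG\Big)^2\le4t,
$$
which proves \eqref{e:pbound}.

\smallskip
Next we find a linear functional above $p$. Put
$$
q(u):=\inf_{t\ge0}\big(4t-p(tF^2-u)\big),\qquad u\in V.
$$
Taking $t$ large shows that $q(u)<\infty$. The functional $q$ is subadditive and positively homogeneous, and $q(0)=0$ by \eqref{e:pbound}. Hence $q(u)\ge-q(-u)>-\infty$. The Hahn--Banach theorem gives a linear functional $L\le q$ on $V$. The choice $t=1$ yields $L(F^2)\le4$. The choice $t=0$ yields $L(-u)\le-p(u)$. Thus $L\ge p$, and in particular $L$ is positive.

\smallskip
Identify $V$ with $L^\infty$ through $u\mapsto u/F^2$, and apply the Yosida--Hewitt decomposition \cite{YH}. It gives
$$
L(u)=\int uw+L_s(u),
$$
where $w\ge0$ and $L_s$ is positive and purely finitely additive. Moreover, there are sets $\Omega_l$ increasing to $\Omega$, up to a null set, such that $L_s$ vanishes on functions supported in $\Omega_l$. Clearly $\int F^2w\le4$, so $w$ is finite almost everywhere.

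Suppose that $h/F$ is bounded and $h$ is supported in some $\Omega_l$. The system consisting of $h$ alone shows that
$$
\Big(\int|h|G\Big)^2\le p(|h|^2)\le L(|h|^2)=\int|h|^2w.
$$
By monotone convergence, the inequality between the two ends holds for all measurable $h$. Therefore $w>0$ almost everywhere and $\int G^2w^{-1}\le1$.

Finally, let $S\in\Gamma$, $\varphi\in L^\infty_c$ and $\varphi_l=\varphi\one_{\Omega_l}$. For $t>0$, set $v=\min(|S\varphi_l|^2,tF^2)$ and $u=4|\varphi_l|^2-v\in V$. The single pair $(\varphi_l,S)$ satisfies \eqref{e:system}, so $L(u)\ge p(u)\ge0$. Consequently,
$$
\int vw\le L(v)\le4L(|\varphi_l|^2)=4\int|\varphi_l|^2w\le4\int|\varphi|^2w.
$$
Let $t\to\infty$. By regularity, a subsequence of $|S\varphi_l|$ converges to $|S\varphi|$ almost everywhere. Fatou's lemma completes the proof.
\end{proof}

\subsection{Two Muckenhoupt Weights}
For the rest of the paper, $X$ and $Y$ are admissible, and $Z$, $m$ and $\mcw$ are as in the Introduction. For $f$ and $g$ in the unit balls of $X$ and $Y'$, let
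$$
\mcw(f,g):=\big\{(\mu,\lb)\in\mcw:\ \|f\|_{L^2(\mu)}\le8,\ \|g\|_{L^2(\lb^{-1})}\le2\big\}.
$$

\begin{prop}\label{p:pair}
Let $\Gamma$ be a family of regular maps with $\ell^2$-bound $N<\infty$ from $X$ to $Y$. For all $f,g$ in the unit balls of $X,Y'$, there is a pair $(\mu,\lb)\in\mcw(f,g)$ such that
$$
\|S\varphi\|_{L^2(\lb)}\le4N\|\varphi\|_{L^2(\mu)}\qquad(S\in\Gamma,\ \varphi\in L_c^\infty).
$$
\end{prop}

\begin{proof}
We may assume that $f$ and $g$ are nonzero. We may also assume that $N>0$, since otherwise all the maps vanish. Let $E=X\oplus Y$ on $\Omega$, with the norm $\|(u,v)\|_E=\|u\|_X+\|v\|_Y$. Consider the regular maps
\begin{align}
(u,v)&\mapsto\frac1{16m}\big(\av{|u|}_Q\one_Q,\ \av{|v|}_Q\one_Q\big),&&Q\in\mcb,\label{e:fam1}\\
(u,v)&\mapsto\frac1{2N}\big(0,\ Su\big),&&S\in\Gamma.\label{e:fam2}
\end{align}
Each of the two families has $\ell^2$-bound $\frac12$ on $E$, the first by Lemma \ref{l:avg}. So their union has $\ell^2$-bound $1$.

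Choose unit vectors $f_0\in Y$ and $g_0\in X'$, and put
$$
F=\tfrac14(\mcr f,\mcr f_0),\qquad G=\tfrac12(\mcr g_0,\mcr g).
$$
Then $\|F\|_E\le1$ and $\|G\|_{E'}\le1$. Lemma \ref{l:KLW} provides a weight $w=(\mu,\lb)$. Its first two conclusions show that $\mu$ and $\lb$ are locally integrable, that $\|f\|_{L^2(\mu)}\le8$, and that $\|g\|_{L^2(\lb^{-1})}\le2$. Its third conclusion, applied to \eqref{e:fam2} with $v=0$, is the required bound for $S$.

Applied to \eqref{e:fam1} with $v=0$, the third conclusion gives
$$
\av{|u|}_Q^2\int_Q\mu\le2^{10}m^2\int|u|^2\mu\qquad(u\in L^\infty_c).
$$
Take $u=\one_Q/(\mu+\varepsilon)$. Since $\int|u|^2\mu\le\int u$, we get $\av\mu_Q\av{(\mu+\varepsilon)^{-1}}_Q\le2^{10}m^2$. Letting $\varepsilon\to0$ bounds $[\mu]_{A_2}$. Taking $u=0$ instead of $v=0$ bounds $[\lb]_{A_2}$ in the same way.
\end{proof}

It follows that the norms between pairs of $A_2$ weights determine the norm of any regular linear operator $S$ from $X$ to $Y$:
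\begin{equation}\label{e:supinf}
\|S:X\to Y\|\approx\sup_{f,g}\ \inf_{(\mu,\lb)\in\mcw(f,g)}\|S:L^2(\mu)\to L^2(\lb)\|,
\end{equation}
with absolute constants. Indeed, Proposition \ref{p:pair} and Krivine's theorem bound the right side by $4\kappa\|S:X\to Y\|$. Conversely, if $f\in L_c^\infty$ and $(\mu,\lb)\in\mcw(f,g)$, then $\int|gSf|\le16\|S:L^2(\mu)\to L^2(\lb)\|$.

\section{Equivalences for $BMO_k[Z]$}\label{s:equiv}

It is convenient to work with an arbitrary family $c=(c_Q)_{Q\in\mcb}$ of nonnegative numbers. Put
$$
\|c\|_*:=\sup\Big\{\sum_Qt_Qc_Q|Q|:\ \Big\|\sum_Qt_Q\one_Q\Big\|_Z\le1\Big\},
$$
with $t$ as in \eqref{e:def}. For $c_Q=(\osc_Qb)^k$, this is $\|b\|^k_{BMO_k[Z]}$. Below, $f$ and $g$ range over the unit balls of $X$ and $Y'$.

\begin{thm}\label{t:equiv}
The following are equivalent.
\begin{enumerate}
\item $\|c\|_*<\infty$.
\item The maps $\varphi\mapsto c_Q\av{|\varphi|}_Q\one_Q$, $Q\in\mcb$, have a finite $\ell^2$-bound $N_2$ from $X$ to $Y$.
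\item There is $N_3<\infty$ such that, for all $f,g$, some $(\mu,\lb)\in\mcw(f,g)$ satisfies $c_Q\le N_3\exp\av{\log\nu}_Q$ for all $Q$.
\item There is $N_4<\infty$ such that, for all $f,g$, some function $\nu\ge0$ satisfies $\int|fg|\nu\le16$ and $c_Q\le N_4\av\nu_Q$ for all $Q$.
\end{enumerate}
One may take $N_2=64m^2\|c\|_*$, $N_3=4N_2$ and $N_4=N_3$. Conversely, $\|c\|_*\le16N_4$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $Q_j\in\mcb$ and $\varphi_j\in L_c^\infty$, and put $\Phi=(\sum|\varphi_j|^2)^{1/2}$. By duality, it suffices to estimate
$$
\sum_j\int c_{Q_j}\av{|\varphi_j|}_{Q_j}\one_{Q_j}|g_j|=\sum_jt_jc_{Q_j}|Q_j|,\qquad t_j:=\av{|\varphi_j|}_{Q_j}\av{|g_j|}_{Q_j},
$$
when $\|(\sum|g_j|^2)^{1/2}\|_{Y'}\le1$. We have the pointwise bound
$$
\sum_jt_j\one_{Q_j}\le\Big(\sum_j\av{|\varphi_j|}^2_{Q_j}\one_{Q_j}\Big)^{1/2}\Big(\sum_j\av{|g_j|}^2_{Q_j}\one_{Q_j}\Big)^{1/2}.
$$
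By Lemma \ref{l:avg} in $X$ and in $Y'$, the left side has $Z$-norm at most $64m^2\|\Phi\|_X$. After collecting repeated sets $Q_j$, the definition of $\|c\|_*$ gives
$$
\sum_jt_jc_{Q_j}|Q_j|\le64m^2\|c\|_*\|\Phi\|_X.
$$

\smallskip\noindent
$(2)\Rightarrow(3)$. The maps in (2) are regular. Proposition \ref{p:pair} gives $(\mu,\lb)\in\mcw(f,g)$ with
$$
c_Q^2\av{|\varphi|}_Q^2\int_Q\lb\le16N_2^2\int|\varphi|^2\mu\qquad(Q\in\mcb,\ \varphi\in L^\infty_c).
$$
Take $\varphi=\one_Q/(\mu+\varepsilon)$ and let $\varepsilon\to0$. This yields $c_Q\av\lb_Q^{1/2}\av{\mu^{-1}}_Q^{1/2}\le4N_2$. Now apply \eqref{e:jensen}.

\smallskip\noindent
$(3)\Rightarrow(4)$. This follows from \eqref{e:jensen} and \eqref{e:holder}.

\smallskip\noindent
$(4)\Rightarrow(1)$. If $\|\sum t_Q\one_Q\|_Z<1$, then $\sum t_Q\one_Q\le|fg|$ for some $f,g$ in the unit balls. For the corresponding $\nu$,
$$
\sum_Qt_Qc_Q|Q|\le N_4\sum_Qt_Q\int_Q\nu\le N_4\int|fg|\nu\le16N_4.\qedhere
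$$
\end{proof}

Thus $b\in BMO_1[Z]$ means that, for each product $fg$, the function $b$ lies in a Bloom space whose weight is integrable against $|fg|$, with uniform bounds. In two cases this description simplifies.

\begin{prop}\label{p:cases}\leavevmode
\begin{enumerate}
\item[(a)] If $\sum_i\|h_i\|_Z\le C_0\|\sum_ih_i\|_Z$ for all $h_i\ge0$, then
$$
\sup_Q\frac{c_Q|Q|}{\|\one_Q\|_Z}\le\|c\|_*\le C_0\sup_Q\frac{c_Q|Q|}{\|\one_Q\|_Z}.
$$
Without any hypothesis on $Z$, we have $\|\one_Q\|_Z\le\|\one_Q\|_X\|\one_Q\|_{Y'}\le m^2\|\one_Q\|_Z$.
\item[(b)] If $Z$ is an order continuous Banach function space, then
$$
\|c\|_*=\inf\big\{\|u\|_{X\to Y}:\ u\ge0,\ c_Q\le\av u_Q\text{ for all }Q\big\}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
(a) For the lower bound, use a single set $Q$. For the upper bound, apply the hypothesis to the functions $t_Q\one_Q$. If $|fg|\ge\one_Q$, then $\av{|f|}_Q\av{|g|}_Q\ge1$, and so
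$$
\|\one_Q\|_X\|\one_Q\|_{Y'}\le\|Mf\|_X\|Mg\|_{Y'}\le m^2\|f\|_X\|g\|_{Y'}.
$$
This proves the last assertion, its first inequality being immediate.

(b) By the definition of $Z$, we have $\|u\|_{Z'}=\|u\|_{X\to Y}$. If $c_Q\le\av u_Q$ for all $Q$, then $\sum t_Qc_Q|Q|\le\int u\sum t_Q\one_Q$. Hence $\|c\|_*\le\|u\|_{Z'}$.

Conversely, assume $\|c\|_*<\infty$. For real $h\in Z$, put
$$
q(h):=\inf_t\Big(\|c\|_*\Big\|\Big(h+\sum_Qt_Q\one_Q\Big)_+\Big\|_Z-\sum_Qt_Qc_Q|Q|\Big).
$$
This functional is subadditive and positively homogeneous. It satisfies $q(0)=0$ and $q(h)\le\|c\|_*\|h_+\|_Z$, and is therefore finite. Let $L\le q$ be linear. Then $L$ is positive and has norm at most $\|c\|_*$. Also $L(-\one_Q)\le q(-\one_Q)\le-c_Q|Q|$. By order continuity, $L$ is integration against some $u\ge0$ in $Z'$. This $u$ has the required properties.
\end{proof}

\section{Commutators Between Function Spaces}\label{s:proofs}

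\subsection{Proof of Theorem \ref{t:main}}
Let $c_Q=(\osc_Qb)^k$, so that $\|c\|_*=\|b\|^k_{BMO_k[Z]}$.

For (i), write $\varphi=\|\varphi\|_Xf$ with $\|f\|_X\le1$, and let $\|g\|_{Y'}\le1$. Choose $(\mu,\lb)\in\mcw(f,g)$ as in Theorem \ref{t:equiv}(3). By \eqref{e:jensen},
$$
\|b\|^k_{BMO(\nu^{1/k})}=\sup_Q\frac{c_Q}{\av{\nu^{1/k}}_Q^k}\le2^8m^2\|c\|_*.
$$
The hypothesis now gives
$$
\int|\psi g|\le\|\psi\|_{L^2(\lb)}\|g\|_{L^2(\lb^{-1})}\le A\cdot2^8m^2\|c\|_*\cdot8\|\varphi\|_X\cdot2.
$$
Taking the supremum over $g$ proves (i), because $Y''=Y$.

For (ii), we may assume that $\Sigma:=\sum_i\|S_i:X\to Y\|$ is finite. By Krivine's theorem, the family $\{S_1,\dots,S_r\}$ has $\ell^2$-bound $\kappa\Sigma$. Given $f$ and $g$ in the unit balls, Proposition \ref{p:pair} provides $(\mu,\lb)\in\mcw(f,g)$ such that each $S_i$ has norm at most $4\kappa\Sigma$ from $L^2(\mu)$ to $L^2(\lb)$. By \eqref{e:jensen} and the hypothesis,
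$$
\sup_Q\frac{c_Q}{\av\nu_Q}\le\|b\|^k_{BMO(\nu^{1/k})}\le4\kappa rA\Sigma.
$$
Together with \eqref{e:holder}, this is condition (4) of Theorem \ref{t:equiv}. Hence $\|c\|_*\le64\kappa rA\Sigma$. \qed

\subsection{Proof of Theorem \ref{t:CZ}}
For $\varphi\in L^\infty_c$,
$$
T_b^k\varphi=\sum_{j=0}^k(-1)^j\binom kj\,b^{k-j}\,T(b^j\varphi).
$$
Each $b^j\varphi$ is integrable, and $T$ is of weak type $(1,1)$. By dominated convergence, $T_b^k$ is therefore regular. The upper bound in Theorem \ref{t:known1} is the hypothesis of Theorem \ref{t:main}(i) for $\psi=T_b^k\varphi$. The lower bound in Theorem \ref{t:known1} is the hypothesis of Theorem \ref{t:main}(ii) with $r=1$. \qed

\subsection{Proof of Theorem \ref{t:bi}}
In part (i), the commutators are regular because $b\in L^2_\loc$ and the operators are bounded on $L^2$. Both assertions then follow from Theorems \ref{t:main} and \ref{t:known2}.

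For part (ii), assume that $B:=\|b\|_{BMO_\pr[Z]}$ is finite. For each finite subset $\mathcal F$ of a product dyadic grid, consider the regular map
$$
P_{\mathcal F}\varphi:=\Big(\sum_{R\in\mathcal F}\beta_R^2\av{|\varphi|}_R^2\frac{\one_R}{|R|}\Big)^{1/2}.
$$
We first show that these maps have $\ell^2$-bound $\lesssim B$ from $X$ to $Y$. Take such sets $\mathcal F_j$ and functions $\varphi_j\in L^\infty_c$. By duality, it suffices to estimate
$$
\sum_j\sum_{R\in\mathcal F_j}\beta_Ra_R^j,\qquad a^j_R:=|R|^{1/2}\av{|\varphi_j|}_R\av{|g_{j,R}|}_R,
$$
when $\|(\sum_{j,R}|g_{j,R}|^2)^{1/2}\|_{Y'}\le1$. Since $\av{|\varphi_j|}_R\le M\varphi_j$ almost everywhere on $R$,
$$
\sum_js(a^j)\le\Big(\sum_j(M\varphi_j)^2\Big)^{1/2}\Big(\sum_{j,R}\av{|g_{j,R}|}_R^2\one_R\Big)^{1/2}.
$$
By Lemma \ref{l:avg}, the $Z$-norm of the left side is $\lesssim\|(\sum|\varphi_j|^2)^{1/2}\|_X$. The definition of $B$ gives the claimed bound.

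Let $f\in L_c^\infty$ and $g$ lie in the unit balls of $X$ and $Y'$. Proposition \ref{p:pair} gives one pair $(\mu,\lb)\in\mcw(f,g)$ such that, for every grid $\mcd$,
\begin{equation}\label{e:carl}
\sum_{R\in\mcd}\beta_R^2\av{|\varphi|}_R^2\av\lb_R\lesssim B^2\int|\varphi|^2\mu.
\end{equation}
Here monotone convergence has been used to pass to the whole grid and to all measurable $\varphi$.

Take $\varphi=\one_U(\nu/\mu)^{1/2}$. The right side of \eqref{e:carl} becomes $B^2\int_U\nu$. For $R\subset U$, Jensen's inequality and the identity $\lb/\mu=\nu^{-2}$ give
$$
\av\varphi_R^2\av\lb_R\ge\exp\av{\log(\nu\lb/\mu)}_R=\exp\big(-\av{\log\nu}_R\big)\ge\frac1{\av\nu_R}.
$$
Hence $\|b\|_{BMO_\pr(\nu)}\lesssim B$. By Theorem \ref{t:known2},
$$
\int\big|g\,[T_1,[b,T_2]]f\big|\lesssim B\,\|f\|_{L^2(\mu)}\|g\|_{L^2(\lb^{-1})}\le16B.
$$
Taking the supremum over $f$ and $g$ completes the proof. \qed

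\subsection{Proof of Corollary \ref{c:explicit}}
The norm \eqref{e:def} involves only $Z$, which gives the first assertion. In case (a), Lozanovski\u\i's theorem gives $\|h\|_Z=\int|h|v$, so Proposition \ref{p:cases}(a) applies with $C_0=1$. Cases (b) and (c) are the two parts of Proposition \ref{p:cases} for $c_Q=(\osc_Qb)^k$. \qed

\subsection{Examples}
All Lebesgue exponents of $X$ and $Y$ below lie in $(1,\infty)$.

\smallskip\noindent
\emph{Lebesgue spaces.} Let $X=L^p(\mu)$ and $Y=L^q(\lb)$, with $\mu\in A_p$ and $\lb\in A_q$. Then
$$
\|h\|_Z=\|h\mu^{1/p}\lb^{-1/q}\|_{L^s},\qquad\frac1s=1+\frac1p-\frac1q.
$$
Corollary \ref{c:explicit}(b) applies when $p\le q$, and Corollary \ref{c:explicit}(c) applies when $q<p$. Without weights, the first gives
$$
(\osc_Qb)^k\lesssim|Q|^{1/p-1/q},
$$
which for $k=1$ is the condition of \cite{CRW} and \cite{J}. The second asks for $u\in L^r$, where $1/r=1/q-1/p$, with $(\osc_Qb)^k\le\av u_Q$. Put $M^\#b=\sup_Q\one_Q\osc_Qb$. Any such $u$ satisfies $(M^\#b)^k\le Mu$, and $u=(M^\#b)^k$ is always allowed. The condition is therefore $M^\#b\in L^{kr}$. By the Fefferman--Stein theorem, this is Hyt\"onen's condition that $b\in L^{kr}$ modulo constants.

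\smallskip\noindent
\emph{Variable exponents.} Let $X=L^{p(\cdot)}$ and $Y=L^{q(\cdot)}$ be admissible, with exponents bounded away from $1$ and $\infty$. Up to equivalent quasi-norms, $Z=L^{s(\cdot)}$ with $1/s=1+1/p-1/q$. So the space of symbols depends only on the function $1/p-1/q$. Theorem \ref{t:CZ} characterizes it also when this function changes sign.

\smallskip\noindent
\emph{Mixed norms.} Let $X=L^{p_1}(L^{p_2})$ and $Y=L^{q_1}(L^{q_2})$ on $\R^n\times\R^n$. These spaces are admissible for rectangles, and $Z=L^{s_1}(L^{s_2})$ with $1/s_i=1+1/p_i-1/q_i$. Theorem \ref{t:bi}(i) applies for all four exponents. If $q_i\le p_i$ for $i=1,2$, put $1/r_i=1/q_i-1/p_i$, allowing $r_i=\infty$. Corollary \ref{c:explicit}(c) then gives
$$
\sum_{i,j}\|[b,R^1_iR^2_j]:X\to Y\|\approx\inf\|u\|_{L^{r_1}(L^{r_2})},
$$
where the infimum is over all $u\ge0$ such that $\osc_Rb\le\av u_R$ for every rectangle $R$.

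\begin{thebibliography}{99}

\bibitem{AHLMO} E. Airta, T. Hyt\"onen, K. Li, H. Martikainen and T. Oikari, \emph{Off-diagonal estimates for bi-commutators}, arXiv:2005.03548.

\bibitem{B} S. Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math. Soc. \textbf{292} (1985), 103--122.

\bibitem{CO} M. Cao and A. Olivo, \emph{Two-weight extrapolation on function spaces and applications}, arXiv:2101.06920.

\bibitem{N} \emph{Carleson embeddings, weak factorisation and Hankel forms in the bidisc}, arXiv:2612.24626; and \emph{Nehari's problem on the polydisc and the Schatten class threshold for Helson forms}, arXiv:2612.27073.

\bibitem{CC} L. Chaffee and D. Cruz-Uribe, \emph{Necessary conditions for the boundedness of linear and bilinear commutators on Banach function spaces}, arXiv:1701.07763.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. \textbf{103} (1976), 611--635.

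\bibitem{GHST} J. Garc\'ia-Cuerva, E. Harboure, C. Segovia and J. L. Torrea, \emph{Weighted norm inequalities for commutators of strongly singular integrals}, Indiana Univ. Math. J. \textbf{40} (1991).

\bibitem{GLW} W. Guo, J. Lian and H. Wu, \emph{The unified theory for the necessity of bounded commutators and applications}, arXiv:1709.08279.

\bibitem{HLS} T. S. H\"anninen, E. Lorist and J. Sinko, \emph{Weighted $L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting}, arXiv:2303.14855.

\bibitem{HLW} I. Holmes, M. T. Lacey and B. D. Wick, \emph{Commutators in the two-weight setting}, Math. Ann. \textbf{367} (2017), 51--80.

\bibitem{HPW} I. Holmes, S. Petermichl and B. D. Wick, \emph{Weighted little bmo and two-weight inequalities for Journ\'e commutators}, Anal. PDE \textbf{11} (2018); arXiv:1701.06526.

\bibitem{H} T. P. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. \textbf{156} (2021); arXiv:1804.11167.

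\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, \emph{Fractional Bloom boundedness and compactness of commutators}, Forum Math. \textbf{35} (2023).

\bibitem{J} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. \textbf{16} (1978), 263--270.

\bibitem{KLW} N. J. Kalton, E. Lorist and L. Weis, \emph{Euclidean structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc. \textbf{288} (2023); arXiv:1912.09347.

\bibitem{KL} A. Yu. Karlovich and A. K. Lerner, \emph{Commutators of singular integrals on generalized $L^p$ spaces with variable exponent}, arXiv:math/0401348.

\bibitem{LL} A. Laukkarinen and E. Lorist, \emph{Sparse domination implies convex body domination}, arXiv:2608.24802.

\bibitem{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Bloom weighted bounds for sparse forms associated to commutators}, Math. Z. \textbf{306} (2024).

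\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \emph{Commutators of singular integrals revisited}, Bull. Lond. Math. Soc. \textbf{51} (2019); arXiv:1709.04724.

\bibitem{LMV} K. Li, H. Martikainen and E. Vuorinen, \emph{Bloom type upper bounds in the product BMO setting}, arXiv:1810.09303.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{Loz} G. Ya. Lozanovski\u\i, \emph{On some Banach lattices}, Siberian Math. J. \textbf{10} (1969).

\bibitem{O} T. Oikari, \emph{Off-diagonal estimates for commutators of bi-parameter singular integrals}, arXiv:2010.01538.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Linear operators in Banach lattices and weighted $L^2$ inequalities}, Math. Nachr. \textbf{133} (1987).

\bibitem{Ru} D. V. Rutsky, \emph{$A_1$-regularity and boundedness of Riesz transforms in Banach lattices of measurable functions}, J. Math. Sci. \textbf{229} (2018).

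\bibitem{TYYZ} J. Tao, D. Yang, W. Yuan and Y. Zhang, \emph{Compactness characterizations of commutators on ball Banach function spaces}, arXiv:2101.07407.

\bibitem{YH} K. Yosida and E. Hewitt, \emph{Finitely additive measures}, Trans. Amer. Math. Soc. \textbf{72} (1952), 46--66.

\end{thebibliography}

\end{document}
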